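\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{kan}{Kan's Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cre}{cr}
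\DeclareMathOperator*{\colim}{colim}
\newcommand{\noproof}{\hfill\qed}

\begin{document}

\title{Simplicial homotopy and the Burnside problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the homotopy theory of simplicial objects in the semi-abelian variety of groups satisfying $x^n=1$, for $n$ odd and large. It is that of pointed connected spaces $X$ together with a factorization, through the self-maps of $B\Z/n$, of the action of the self-maps of the circle on the free loop space of $X$. For a large prime exponent, we deduce a description of the Barr--Beck cohomology of every group in the variety, in all degrees and with all coefficients. We also show that Curtis's convergence theorem for the lower central series fails there.

\smallskip
\noindent\emph{Keywords: semi-abelian category, simplicial group, Burnside variety, free loop space, comonadic cohomology}
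\end{abstract}

\section*{Introduction}

Simplicial objects in a semi-abelian category with enough projectives carry Quillen's model structure~\cite{Quillen}. Van der Linden~\cite{VdL} showed that its weak equivalences are the maps which induce isomorphisms on the homology of the Moore complex. Thus every variety of groups has a homotopy theory of its own, in which its comonadic homology~\cite{BB} is computed. The next question is what this homotopy theory is. For abelian groups the answer is the Dold--Kan correspondence. For all groups it is the following.

\begin{kan}\cite{Kan}
The classifying space functor is an equivalence from the homotopy theory of simplicial groups to that of pointed connected spaces.\noproof
\end{kan}

The second homotopy theory is described without mentioning a group structure. We know of no such description for a proper non-abelian variety of groups. Even the cohomology of such a variety is hard to compute: Leedham-Green~\cite{LG} showed that it need not be an $\mathrm{Ext}$, and the calculations in~\cite{LG,LGH} concern low degrees.

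We shall prove a version of Kan's Theorem for the \emph{Burnside variety} $\Bc_n$ of groups of exponent $n$, by which we mean groups satisfying $x^n=1$. Let $\Dc_n$ be the $\infty$-category of simplicial objects in $\Bc_n$ with the homology isomorphisms inverted. The monoid $\End(S^1)$ of all self-maps of the circle acts on the free loop space $LX=\Map(S^1,X)$ of any space $X$, by rotating and iterating loops. Reduction modulo $n$ gives a homomorphism $\End(S^1)\to\End(B\Z/n)$. Our main result, Theorem~\ref{Kan-Burnside}, says that for large odd $n$ the square
\begin{equation}\label{square}
\vcenter{\xymatrix@C=4em{
\Dc_n \ar[r] \ar[d]_-{B} & \{\End(B\Z/n)\text{-spaces}\} \ar[d]\\
\{\text{pointed connected spaces}\} \ar[r]_-{L} & \{\End(S^1)\text{-spaces}\}}}
\end{equation}
is a pullback of $\infty$-categories. So the strict law $x^n=1$ on a loop space amounts exactly to a coherent reduction modulo $n$ of the action on free loops. This is not a formal fact. For an odd prime $n$ it implies a negative answer to the Burnside problem (Proposition~\ref{not-formal}), and so it is false for $n=3$.

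There are two applications for a large prime $p$. Theorem~\ref{cohomology} expresses the cohomology of any group in $\Bc_p$ through ordinary group cohomology. Theorem~\ref{Curtis} shows that the lower central series of a connected free simplicial object of $\Bc_p$ need not converge, contrary to Curtis's theorem for groups~\cite{Curtis}. The general and the restricted Burnside problems thus remain distinct up to homotopy, even on connected objects.

The main group-theoretical input is Ol'shanskii's aspherical presentation of the free Burnside groups~\cite{AO,Olsh}, which is the classical source for their ordinary homology. For the last section we also need Kostrikin's theorem~\cite{Kostrikin}. The idea of obtaining free objects by localizing a wedge of circles goes back to Casacuberta and Peschke~\cite{CP}, who treat uniquely divisible groups. Here the localization takes place in presheaves which form a small part of the theory of orbispaces~\cite{GH,Schwede}. We do not settle the case of even exponents, or of odd exponents outside the range of Ol'shanskii's theorem other than $3$.

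Throughout, $\Spc$ is the $\infty$-category of spaces. Limits, colimits and actions are understood in the $\infty$-categorical sense~\cite{HTT}.

\section{Periodic presheaves}\label{Section-Periodic}

We first give a workable description of the pullback in~\eqref{square}. In this section $n\geq2$ is arbitrary, and $C=\Z/n$.

Let $\Oc_n\subset\Spc$ be the full subcategory on the point $*$ and $BC$. By a \emph{presheaf} we mean a presheaf of spaces on $\Oc_n$. Write $h=\Map(-,BC)$, and write $\ul K$ for the constant presheaf on a space $K$. Since $*$ is terminal in $\Oc_n$, we have $\Map(\ul K,Y)\simeq\Map(K,Y(*))$. The generator $S^1\to BC=h(*)$ therefore determines a map
\[
\iota\colon \ul{S^1}\to h .
\]

\begin{definition}
A presheaf $Y$ is \emph{periodic} when
\[
\lambda_Y=\Map(\iota,Y)\colon Y(BC)\to \Map(BC,Y(*))\to LY(*)
\]
is an equivalence. We write $\Kc_n$ for the $\infty$-category of pointed periodic presheaves $Y$ such that $Y(*)$ is connected.
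\end{definition}

Let $\Oc_\infty\subset \Spc$ be the full subcategory on $*$ and $S^1$. The reflection of $1$-types onto those whose fundamental groups have exponent $n$ restricts to a functor $\rho\colon\Oc_\infty\to\Oc_n$. It induces the homomorphism $\End(S^1)\to\End(BC)$ of the Introduction.

\begin{lemma}\label{pullback}
The pullback of the lower and right hand functors in~\eqref{square} is $\Kc_n$.
\end{lemma}
\begin{proof}
The point is a retract of $S^1$ and of $BC$. Hence presheaves on $\Oc_\infty$ are the same as right $\End(S^1)$-spaces, and presheaves on $\Oc_n$ are the same as right $\End(BC)$-spaces~\cite[5.1.4.9]{HTT}. Under the first identification, $X\mapsto LX$ is right Kan extension from the object $*$. It is therefore fully faithful, and its image consists of those $Z$ for which $Z(S^1)\to LZ(*)$ is an equivalence. For $Z=\rho^*Y$ this map is $\lambda_Y$. Finally, a base point of $Y$ is the same as a base point of $Y(*)$.
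\end{proof}

\begin{lemma}\label{sifted}
$\Kc_n$ is closed under sifted colimits of pointed presheaves. The functor $\Kc_n\to\Spc$, $Y\mapsto\Omega Y(*)$, is conservative and preserves sifted colimits.
\end{lemma}
\begin{proof}
On pointed connected spaces, $\Omega$ is conservative and preserves sifted colimits~\cite[5.2.6.18]{HA}. For such a space $X$, the space $LX$ is naturally the homotopy orbit space of $\Omega X$ acting on itself by conjugation. It is thus the realization of a simplicial space with terms $(\Omega X)^{k+1}$. Sifted colimits commute with finite products, so $L$ preserves them as well. Sifted colimits of pointed presheaves are computed objectwise, which gives the closure property. A map of periodic presheaves which is an equivalence at $*$ is also one at $BC$.
\end{proof}

Let $G$ be a discrete group of exponent $n$, and put $\Phi G=\Map(-,BG)$. Then $\Phi G(BC)$ is the homotopy orbit space of $\mathrm{Hom}(C,G)=G$ under conjugation, which is $LBG$. So $\Phi G$ lies in $\Kc_n$. For a simplicial group $G$ of exponent $n$ we put
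\[
\Phi G=\colim_{[k]\in\Delta^{\mathrm{op}}}\Phi G_k .
\]
By Lemma~\ref{sifted} this lies in $\Kc_n$. We have $\Phi G(*)=BG$, so $\Omega\Phi G(*)$ is the underlying space $|G|$ of $G$. Again by Lemma~\ref{sifted}, $\Phi$ inverts homology isomorphisms. We obtain a functor
\[
\Phi\colon\Dc_n\to\Kc_n ,
\]
and this defines the square~\eqref{square}.

\section{Free Burnside groups are localized wedges of circles}\label{Section-Free}

Our next aim is to find the universal property of the presheaf of a free Burnside group.

\begin{notation}
$F_m$ is the free group of finite rank $m$, and $W_m=BF_m$ is a wedge of $m$ circles. We write $N=F_m^n$ for the subgroup generated by all $n$-th powers, and $P_m=F_m/N$ for the free Burnside group.
\end{notation}

The following result is due to Ol'shanskii and Ashmanov--Ol'shanskii; see~\cite[\S19 and \S32]{Olsh} and~\cite{AO}. In the terminology of~\cite{Ivanov}, the presentation is \emph{almost aspherical}. For $m\leq1$ the statement is trivial.

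\begin{theorem}\label{aspherical}
Let $n$ be a sufficiently large odd integer. For every $m$ there is a subset $\mathcal A\subset F_m$ such that
\begin{enumerate}
\item $N$ is the normal closure of the elements $a^n$, $a\in\mathcal A$;
\item every $a\in\mathcal A$ has order $n$ in $P_m$;
\item the map $\bigoplus_{a\in\mathcal A}\Z[P_m/\langle a\rangle]\to N/[N,N]$ which sends $g\langle a\rangle$ to $ga^ng^{-1}$ is an isomorphism.\noproof
\end{enumerate}
\end{theorem}

We call $n$ \emph{large} when it is odd and lies in the range of this theorem. The next lemma is a standard consequence of asphericity (cf.~\cite{Huebschmann}). We include its proof to show that nothing beyond Theorem~\ref{aspherical} is needed.

\begin{lemma}\label{geometry}
Let $n$ be large.
\begin{enumerate}
\item Attach a copy of $BC$ to $W_m$ along each loop $a\in\mathcal A$, using the generator $S^1\to BC$. The canonical map from this homotopy pushout to $BP_m$ is an equivalence.
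\item The elements $a^j$ with $a\in\mathcal A$ and $0<j<n$ represent the non-trivial conjugacy classes of $P_m$ without repetition. The centralizer of $a^j$ is $\langle a\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Cayley graph of $P_m$. For each $a$, let $\langle a\rangle\cong C$ act on the disc $D^2$ by rotation. Attach $P_m\times_{\langle a\rangle}D^2$ equivariantly to $\Gamma$ along the cycles labelled $a^n$, and call the resulting $2$-complex $E$.

By~(1) of Theorem~\ref{aspherical}, $E$ is simply connected. Since $H_1\Gamma=N/[N,N]$, the group $H_2E$ is the kernel of the map in~(3), which is zero. So $E$ is contractible. Its homotopy orbit space is the pushout in the first claim, which is therefore $BP_m$.

The action on $E$ is free away from the centres of the discs. The fixed set of an element of prime order $q$ is $\mathbb F_q$-acyclic, by Smith theory for finite-dimensional complexes~\cite[VII.10.5]{Brown}. Being discrete, it is a single centre. Any $g\neq1$ has a power of prime order and commutes with that power. Hence $g$ also fixes exactly one centre.

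It follows that $g=xa^jx^{-1}$ for unique $a\in\mathcal A$, $x\langle a\rangle\in P_m/\langle a\rangle$ and $0<j<n$. The centralizer of $a^j$ preserves its fixed point, and so equals $\langle a\rangle$.
\end{proof}

\begin{proposition}\label{cells}
For large $n$, the following square of presheaves is a pushout.
\[
\xymatrix@C=4em{
\coprod_{a\in\mathcal A}\ul{S^1} \ar[r]^-{\coprod\iota} \ar[d] & \coprod_{a\in\mathcal A}h \ar[d]\\
\ul{W_m} \ar[r] & \Phi P_m}
\]
Hence $\Map_{\Kc_n}(\Phi P_m,Y)\to(\Omega Y(*))^m$ is an equivalence for every $Y$ in $\Kc_n$.
\end{proposition}
\begin{proof}
The square is induced by the homomorphisms $\Z\to F_m$ and $C\to P_m$ which send the generator to $a$. Let $Q$ be the pushout. By Lemma~\ref{geometry}(1), $Q(*)\to BP_m$ is an equivalence.

Now evaluate at $BC$. The space $h(BC)$ is a disjoint union of copies of $BC$, one for each degree $j\in\Z/n$. The copy of degree $0$ consists of the constant maps, and $\iota$ lands in it. So
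\[
Q(BC)\simeq Q(*)\sqcup\coprod_{a\in\mathcal A}\ \coprod_{j\neq0}BC .
\]
On the other hand,
\[
\Phi P_m(BC)\simeq BP_m\sqcup\coprod_{[g]\neq1}BZ(g),
\]
where $Z(g)$ is the centralizer of $g$. The component indexed by $(a,j)$ maps to that of $[a^j]$ through the inclusion $\langle a\rangle\subset Z(a^j)$. By Lemma~\ref{geometry}(2), the comparison map is an equivalence.

For the last statement, $\Map(\iota,Y)$ is an equivalence. So pointed maps $\Phi P_m\to Y$ correspond to pointed maps $W_m\to Y(*)$.
\end{proof}

\section{Groups of large exponent are periodic presheaves}\label{Section-Kan}

We can now prove the main theorem. Recall from~\cite[5.5.8.10, 5.5.9.3]{HTT} that $\Dc_n$ is the $\infty$-category of those presheaves on the category of the groups $P_m$ which send finite coproducts to products. The $P_m$ generate $\Dc_n$ under sifted colimits. Moreover $\Map(P_m,G)\simeq|G|^m$, and $G\mapsto|G|$ preserves sifted colimits.

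\begin{theorem}\label{Kan-Burnside}
For large $n$, the functor $\Phi\colon\Dc_n\to\Kc_n$ is an equivalence. In other words, \eqref{square} is a pullback.
\end{theorem}
\begin{proof}
Since $\Omega\Phi G(*)\simeq|G|$, Lemma~\ref{sifted} shows that $\Phi$ preserves sifted colimits.

Consider the map
\[
\Map_{\Dc_n}(H,G)\to\Map_{\Kc_n}(\Phi H,\Phi G).
\]
For $H=P_m$, evaluation at the generators identifies both sides with $|G|^m$, the right hand side by Proposition~\ref{cells}. Both sides take sifted colimits in $H$ to limits. So the map is an equivalence for all $H$, and $\Phi$ is fully faithful.

Let $Y$ be in $\Kc_n$. The functor $H\mapsto\Map(\Phi H,Y)$ takes sifted colimits to limits. By Proposition~\ref{cells}, it takes finite coproducts of the $P_m$ to products. Its restriction to the $P_m$ is therefore an object $G$ of $\Dc_n$, and $G$ represents the functor. The identity of $G$ corresponds to a map $\Phi G\to Y$, which induces
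\[
\Map(\Phi P_1,\Phi G)\simeq\Map(P_1,G)\simeq\Map(\Phi P_1,Y).
\]
By Proposition~\ref{cells}, $\Omega\Phi G(*)\to\Omega Y(*)$ is an equivalence. By Lemma~\ref{sifted}, so is $\Phi G\to Y$. The reformulation is Lemma~\ref{pullback}.
\end{proof}

Geometric realization and the singular complex preserve finite products, and hence the law $x^n=1$. This gives a recognition principle.

\begin{corollary}\label{recognition}
Let $n$ be large. A pointed connected space $X$ is weakly equivalent to the classifying space of a compactly generated topological group of exponent $n$ if and only if the action of $\End(S^1)$ on $LX$ factors through $\End(B\Z/n)$.\noproof
\end{corollary}

\begin{remark}
The condition is restrictive. It makes $\Map(BC,X)\to LX$ split over $X$, so that $\Omega X$ is a retract of $\Map_*(BC,X)$. By Miller's theorem~\cite{Miller}, a finite-dimensional complex satisfies it only when it is contractible.
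\end{remark}

\section{Cohomology is controlled by cyclic subgroups}\label{Section-Cohomology}

Here we compute cohomology in the Burnside variety. Let $G$ be a group of exponent $n$. A \emph{Beck module} over $G$ in $\Bc_n$ is a $G$-module $M$ such that $M\rtimes G$ has exponent $n$. This means that $1+g+\dots+g^{n-1}$ annihilates $M$ for all $g\in G$. The cohomology of Barr and Beck~\cite{BB} is
\[
H^k_{\Bc_n}(G,M)=H^k\Der(G_\bullet,M),
\]
where $G_\bullet\to G$ is a free simplicial resolution in $\Bc_n$.

For a space $K$ over $BG$, let $C^*(K,M)$ be its cochain complex with local coefficients, viewed in the derived $\infty$-category of $\Z$. For a presheaf $Y$ over $\Phi G$, define
\[
\Theta(Y)=\lim_{o\to Y}\tau^{\leq1}C^*(o,M),\qquad
\Lambda(Y)=\lim_{o\to Y}\tau^{\geq2}C^*(o,M).
\]
The limits run over the $\infty$-category $\Oc_n/Y$ of elements of $Y$. Both functors take colimits to limits, since presheaves over $\Phi G$ are presheaves on $\Oc_n/\Phi G$. The functor $Y\mapsto C^*(Y(*),M)$ does so too. Checking on representables, we obtain a fibre sequence
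\begin{equation}\label{fibre}
\Theta(Y)\to C^*(Y(*),M)\to\Lambda(Y).
\end{equation}
The cohomology of $\Lambda(Y)$ lies in degrees $\geq2$. For a constant presheaf, $\Lambda(\ul K)=0$ and $\Theta(\ul K)\simeq C^*(K,M)$.

\begin{lemma}\label{theta}
For every map $h\to\Phi G$, the map $\Theta(\iota)$ is an equivalence.
\end{lemma}
\begin{proof}
The map in question is $\tau^{\leq1}C^*(BC,M)\to C^*(S^1,M)$, where the generator of $C$ acts through some $g\in G$. In degree $0$ both sides give the invariants of $g$. In degree $1$ we get the inclusion
\[
\ker(1+g+\dots+g^{n-1})/(g-1)M\subset M/(g-1)M ,
\]
which is an equality for a Beck module.
\end{proof}

\begin{proposition}\label{general}
For large $n$ and $k\geq1$, there is a natural isomorphism $H^k_{\Bc_n}(G,M)\cong H^{k+1}\Theta(\Phi G)$.
\end{proposition}
\begin{proof}
For pointed $Y$, let $\widetilde\Theta(Y)$ be the fibre of $\Theta(Y)\to\Theta(\ul{*})=M$. Let $P\to G$ be a homomorphism from a free object of $\Bc_n$, and let $W$ be the wedge of circles on a basis of $P$. Then $\Theta(\Phi P)\simeq C^*(W,M)$. In finite rank this follows from Proposition~\ref{cells} and Lemma~\ref{theta}. In general it follows by taking a filtered colimit.

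So $\widetilde\Theta(\Phi P)$ is concentrated in degree $1$. By~\eqref{fibre}, its cohomology there is $H^1(BP,*;M)=\Der(P,M)$, naturally in $P$. Now $\Phi G\simeq\colim\Phi G_\bullet$ for a free resolution $G_\bullet$. Hence $\widetilde\Theta(\Phi G)$ is the complex $\Der(G_\bullet,M)$ shifted up by one degree. In degrees $\geq 2$, the cohomology of $\widetilde\Theta$ is that of $\Theta$.
\end{proof}

For a prime exponent the remaining term of~\eqref{fibre} can be made explicit. For a subgroup $D\leq G$ we write $W_GD=N_G(D)/D$. This group acts on the complex $C^*(BD,M)$.

\begin{theorem}\label{cohomology}
Let $p$ be a large prime, $G$ a group of exponent $p$, and $M$ a Beck module over $G$ in $\Bc_p$. Put
\[
\Lambda^k(G,M)=\prod_{[D]}H^k\bigl(W_GD,\ \tau^{\geq2}C^*(BD,M)\bigr),
\]
where $D$ runs over the conjugacy classes of subgroups of order $p$. There is a natural long exact sequence
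\begin{multline*}
0\to H^1_{\Bc_p}(G,M)\to H^2(G,M)\to\Lambda^2(G,M)\to\\
H^2_{\Bc_p}(G,M)\to H^3(G,M)\to\Lambda^3(G,M)\to H^3_{\Bc_p}(G,M)\to\cdots
\end{multline*}
\end{theorem}
\begin{proof}
By~\eqref{fibre} and Proposition~\ref{general}, it suffices to identify $H^k\Lambda(\Phi G)$ with $\Lambda^k(G,M)$.

Let $\mathcal J\subset\Oc_p/\Phi G$ be the full subcategory of those maps $o\to BG$ which are injective on $\pi_1$. These are coverings of $BG$, so $\mathcal J$ is equivalent to the category of orbits $G/D$ with $D$ of order $1$ or $p$. Factorization through the image on $\pi_1$ is left adjoint to the inclusion of $\mathcal J$. Hence the inclusion is cofinal, and the limit defining $\Lambda(\Phi G)$ may be computed over $\mathcal J$.

The diagram vanishes on $G/1$, and no other orbit maps to $G/1$. So the diagram is right Kan extended from the orbits with $D$ of order $p$. These form a groupoid, with one component $BW_GD$ for each class $[D]$. Taking the limit over this groupoid gives the formula.
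\end{proof}

\begin{example}\label{elementary}
Let $G=(\Z/p)^r$ and $M=\Fp$. There are $\nu=(p^r-1)/(p-1)$ subgroups $D$. The factor of $\Lambda^*$ indexed by $D$ is the quotient $H^*(G/D)\otimes H^{\geq2}(D)$ of $H^*(G)$. The kernel of $H^*(G)\to\Lambda^*$ is therefore the exterior algebra on $H^1(G)$. Counting dimensions, we find
\[
\sum_{k\geq0}\dim H^k_{\Bc_p}(G,\Fp)\,t^k=\frac{(1+t)^{r+1}-1}{t}+\frac{\nu t^2-1}{(1-t)^r}.
\]
\end{example}

For spaces with two homotopy groups, Corollary~\ref{recognition} becomes a single obstruction.

\begin{corollary}\label{two-stage}
Let $p$ be a large prime and $k\geq2$. Let $X$ be a pointed connected space whose only homotopy groups are $\pi_1=G$ and $\pi_k=M$, with Postnikov invariant $\kappa\in H^{k+1}(G,M)$. Then $X$ is the classifying space of a simplicial group of exponent $p$ if and only if $M\rtimes G$ has exponent $p$ and $\kappa$ maps to zero in $\Lambda^{k+1}(G,M)$.
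\end{corollary}
\begin{proof}
Suppose that the conditions hold. Lift $\kappa$ to a cocycle $\tilde\kappa$ of $\Theta(\Phi G)$. Let $Y\to\Phi G$ be the presheaf whose fibre over $o\to BG$ is the space of null-homotopies of $\tilde\kappa$ in $\tau^{\leq1}C^*(o,M)$. Then $Y(*)\simeq X$. By Lemma~\ref{theta}, the fibres of $Y(BC)\to LBG$ are those of $LX\to LBG$. So $Y$ is periodic, and Theorem~\ref{Kan-Burnside} applies.

Conversely, let $X\simeq BH$ with $H$ of exponent $p$. Apply the law $x^p=1$ to the product of a Moore cycle and a degenerate vertex of $H$. This shows that $M\rtimes G$ has exponent $p$. The map $\Phi H\to\Phi G$ is objectwise $(k-1)$-connected, so it is obtained by attaching cells of dimension $\geq k$ on representables. The fibre of $\Lambda(\Phi G)\to\Lambda(\Phi H)$ thus lies in degrees $\geq k+2$, and this map is injective on $H^{k+1}$. As $\kappa$ vanishes on $BH$, its image in $H^{k+1}\Lambda(\Phi G)$ is zero.
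\end{proof}

We end this section with a closer look at degree $2$, for $M=\Fp$ and \emph{any} odd prime $p$. The group $H^2\Lambda(\Phi G)$ is the ordinary limit of the groups $H^2(o,\Fp)$. A self-map of $BC$ of degree $j$ multiplies $H^2(BC,\Fp)=\Fp$ by $j$. So this limit is, naturally in $G$,
\[
\Cl(G)=\{\,f\colon G\to\Fp \mid f(xgx^{-1})=f(g)\text{ and }f(g^j)=jf(g)\,\}.
\]
The map $H^2(G,\Fp)\to\Cl(G)$ is restriction to cyclic subgroups. Its kernel consists of the central extensions of exponent $p$.

\begin{lemma}\label{not-onto}
If $G$ is a finite non-cyclic group of odd prime exponent $p$, then $H^2(G,\Fp)\to\Cl(G)$ is not surjective.
\end{lemma}
\begin{proof}
Choose a central element $z\neq1$ and an element $x\notin\langle z\rangle$. Define $f\in\Cl(G)$ by $f(z^j)=j$ and $f=0$ outside $\langle z\rangle$. Put $A=\langle x,z\rangle\cong(\Z/p)^2$.

The group $H^2(A,\Fp)$ is spanned by Bocksteins of characters and by a product of two characters. The product vanishes on cyclic subgroups, since $p$ is odd. So every class in $H^2(G,\Fp)$ gives a function which is additive on $A$. But $f(xz)=0$, while $f(x)+f(z)=1$.
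\end{proof}

\begin{proposition}\label{not-formal}
Let $p$ be any odd prime for which $\Phi\colon\Dc_p\to\Kc_p$ is an equivalence. Then $P_2$ is infinite. In particular, \eqref{square} is not a pullback for $n=3$.
\end{proposition}
\begin{proof}
Put $Z(o)=\Omega^\infty\bigl(\tau^{\leq1}C^*(o,\Fp)[3]\bigr)$. This presheaf is periodic by Lemma~\ref{theta}, and $Z(*)=K(\Fp,3)$. By assumption $Z\simeq\Phi G$ for some $G$, and then $|G|\simeq K(\Fp,2)$. Hence
\[
H^3\Theta(\Phi P_2)=\pi_0\Map_{\Kc_p}(\Phi P_2,Z)=\pi_0(|G|^2)=0 .
\]
By~\eqref{fibre}, $H^2(P_2,\Fp)\to\Cl(P_2)$ is surjective. So $P_2$ is infinite by Lemma~\ref{not-onto}. For $p=3$, however, it has order $27$.
\end{proof}

\section{The lower central series does not converge}\label{Section-Curtis}

Let $G$ be a connected free simplicial group, with lower central series $\gamma_rG$. Curtis~\cite{Curtis} proved that for each $j$, the Moore homology $H_j(\gamma_rG)$ vanishes when $r$ is big enough. The analogue in $\Bc_p$ holds trivially whenever the groups $P_m$ are finite, hence nilpotent. We show that it fails for a large prime $p$.

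For a finite pointed set $X$, let $P(X)$ be the free group of exponent $p$ on $X\setminus\{*\}$. Kostrikin's theorem~\cite{Kostrikin} states that $P(X)$ has a largest finite quotient $R(X)$. Let $K(X)$ be the kernel of $P(X)\to R(X)$. The groups $P(X)/\gamma_rP(X)$ are finite and $R(X)$ is nilpotent. Hence
\begin{equation}\label{stable}
\gamma_rP(X)=K(X)\quad\text{for all sufficiently big $r$.}
\end{equation}
We apply these functors degreewise to simplicial sets. From now on, $S^1$ denotes $\Delta^1/\partial\Delta^1$ and $W_k$ the wedge of $k$ copies of it. Then $P(W_k)$ is a connected free simplicial object of $\Bc_p$.

Lemma~\ref{not-onto} produces homology of the discrete groups $R(X)$. The problem is to see it on connected objects. For this we use cross-effects, as in Dold and Puppe~\cite{DP}.

\begin{notation}
Let $T$ be a functor from finite pointed sets to $\Fp$-vector spaces. Collapsing $X_i$ induces an idempotent $e_i$ on $T(X_1\vee\dots\vee X_k)$, and these idempotents commute. The image of $e=\prod_i(1-e_i)$ is the \emph{cross-effect} $\cre_kT(X_1,\dots,X_k)$. It is exact in $T$, and it vanishes when some $X_i$ is a point.

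Put $T_k=\cre_kT(S^0,\dots,S^0)$. For $1\leq i\leq k$, the fold map $S^0\vee S^0\to S^0$ in the $i$-th variable induces a map $T_{k+1}\to T_k$. Let $Q_kT$ be the quotient of $T_k$ by the images of these $k$ maps. The functor $Q_k$ preserves surjections.
\end{notation}

\begin{lemma}\label{bottom}
The homology of the simplicial vector space $\cre_kT(S^1,\dots,S^1)$ is zero in degrees below $k$, and is $Q_kT$ in degree $k$.
\end{lemma}
\begin{proof}
In degrees $0$, $1$ and $2$, the circle is $*$, $S^0$ and $S^0\vee S^0$. The outer faces in degree $2$ are the two collapses, and the inner face is the fold map. So for a functor $E$ with $E(*)=0$, the normalized complex of $E(S^1)$ begins with
\[
0\leftarrow E_1\leftarrow E_2 ,
\]
the differential being the fold map up to sign. Apply this in each variable, and use the Eilenberg--Zilber theorem.
\end{proof}

\begin{lemma}\label{detect}
Let $U$ be a non-zero subquotient of the functor $X\mapsto\Fp[R(X)]$, with $U(*)=0$. Then $Q_kU\neq0$ for some $k\geq1$.
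\end{lemma}
\begin{proof}
Write $R_s$ for the value of $R$ on a pointed set with $s$ non-base points. Let $x_1,\dots,x_s$ be its generators, and $I_s\subset\Fp[R_s]$ the augmentation ideal.

The quotient $\Fp[R_s]/I_s^s$ is spanned by products of fewer than $s$ factors $x_i-1$. Each such product omits some index $i$, so it is fixed by $e_i$ and annihilated by $e$. Since $e$ preserves $I_s^s$, we get $e\,\Fp[R_s]\subset I_s^s$. Thus every element of $U_s$ has a representative in $I_s^s$.

Suppose that $Q_kU=0$ for all $k\geq1$, and fix $k$. By iteration, for every $s>k$ the space $U_k$ is spanned by images of $U_s$ under maps induced by pointed maps. These maps send $I_s^s$ into $I_k^s$. As $R_k$ is a finite $p$-group, $I_k^s=0$ for $s$ big enough. So $U_k=0$ for all $k\geq1$.

But the idempotents $e_i$ decompose each $U(X)$ into copies of $U(*)$ and of the $U_k$. Hence $U=0$, a contradiction.
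\end{proof}

\begin{theorem}\label{Curtis}
For every large prime $p$ there is a $k$ such that $P(W_k)\to R(W_k)$ is not a homology isomorphism. Consequently there is a $j$ with
\[
H_j\bigl(\gamma_rP(W_k)\bigr)\neq0\quad\text{for all sufficiently big $r$.}
\]
\end{theorem}
\begin{proof}
Let $\mathbb G$ be the comonad on $\Bc_p$ induced by the forgetful functor to sets. For $G$ in $\Bc_p$, let $A(G)$ be the chain complex of the abelianized comonadic resolution of $G$. Then $A_j(G)=\Fp[\mathbb G^jG]$, and the dual of $H_jA(G)$ is $H^j_{\Bc_p}(G,\Fp)$.

The free functor from simplicial sets is a left Quillen functor, so $\mathbb G$ preserves weak equivalences of simplicial objects. Hence a homology isomorphism $G\to G'$ of simplicial objects of $\Bc_p$ induces a quasi-isomorphism between the total complexes of $A(G)$ and $A(G')$.

Let $D(X)$ be the mapping cone of $A(P(X))\to A(R(X))$. It suffices to find a $k$ for which the total complex of $D(W_k)$ is not acyclic.

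The complex $A(P(X))$ has homology in degree $0$ only, and $P(X)$ and $R(X)$ have the same abelianization. Also $H^1_{\Bc_p}(R(X),\Fp)=0$. Indeed, an extension of $R(X)$ by $\Fp$ of exponent $p$ is finite, so it splits by the universal property of $R(X)$. It follows that
\[
H_0D=H_1D=0,\qquad H_2D(X)=H_2A(R(X)).
\]
Write $T=H_2D$.

Let $U(X)$ be the dual of the cokernel of $H^2(R(X),\Fp)\to\Cl(R(X))$. By Theorem~\ref{cohomology}, this finite-dimensional cokernel embeds naturally in the dual of $T(X)$. So there is a natural surjection $T\to U$. Since $\Cl(R(X))$ consists of functions on $R(X)$, the functor $U$ is a subquotient of $\Fp[R(-)]$. It vanishes on the point, and it is non-zero by Lemma~\ref{not-onto}. Lemma~\ref{detect} gives a $k$ with $Q_kU\neq0$. Hence $Q_kT\neq0$.

The double complex $\cre_kD(S^1,\dots,S^1)$ is a direct summand of $D(W_k)$. It has a first quadrant spectral sequence with
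\[
E^2_{i,j}=H_i\bigl(\cre_k(H_jD)(S^1,\dots,S^1)\bigr).
\]
By Lemma~\ref{bottom}, this is zero when $i<k$ or $j<2$, and $E^2_{k,2}=Q_kT$. No non-zero differential enters or leaves this corner. So the total complex of $D(W_k)$ has non-zero homology in degree $k+2$. This proves the first statement.

By the long exact homology sequence, $H_jK(W_k)\neq0$ for some $j$. This group depends only on the simplicial degrees up to $j+1$. In those degrees, \eqref{stable} shows that $\gamma_rP(W_k)=K(W_k)$ for all sufficiently big $r$.
\end{proof}

We collect the main results.

\begin{theorem}
For every sufficiently large odd $n$, simplicial groups of exponent $n$, up to homology isomorphism, are pointed connected spaces $X$ with a factorization through $\End(B\Z/n)$ of the action of $\End(S^1)$ on $LX$. When $n$ is moreover prime, cohomology in $\Bc_n$ is given by the exact sequence of Theorem~\ref{cohomology}, and Curtis's theorem fails in $\Bc_n$.\noproof
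\end{theorem}

\end{document}
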